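# A short proof that the f-vectors of 4-polytopes are approximately additive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler proved that the sum of two $f$-vectors of 4-polytopes is always close to the $f$-vector of a 4-polytope. We give a shorter proof, with a slightly better bound. It rests on the observation that *every* 4-polytope has a facet with few vertices, which follows from Euler's formula by counting diagonals. Neither the Kővári–Sós–Turán theorem nor adapter polytopes are needed.

## 1. The theorem, and what is new

For a convex 4-polytope $P$, let $f_i(P)$ be the number of its $i$-dimensional faces, and let $f(P)=(f_0,f_1,f_2,f_3)$. Ziegler showed that these vectors form an "approximate affine semigroup", in the following sense.

**Theorem** (Ziegler [6, Theorem 6.4]). *For any 4-polytopes $P',P''$ there is a 4-polytope $Q$ with*
$$|f_i(Q)-f_i(P')-f_i(P'')|<12\,f_i(Q)^{2/3}+33\qquad(0\le i\le3).$$

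The only earlier proof I know is the original one. It uses the Kővári–Sós–Turán theorem [3] to show that each summand *or its dual* has a small facet. The two summands may fall into different cases, so each is modified into an "adapter polytope", which has both a simple vertex and a tetrahedral facet. A simple vertex of one is then cut off, and the other is glued on.

We prove the following statement.

**Theorem 1.** *Let $P',P''$ be 4-polytopes, let $s=f(P')+f(P'')$, and let $m=\min_i s_i$. There is a 4-polytope $Q$ with*
$$0\le f_i(Q)-s_i<12\,m^{2/3}+24\qquad(0\le i\le3).$$

Since $m\le s_i\le f_i(Q)$, this implies Ziegler's inequality, constants included.

The plan of creating tetrahedral facets cheaply and then gluing is Ziegler's. The new point is that the alternative "or its dual" can be dropped. It suffices to find a facet that is small compared with the number of *vertices*, and every 4-polytope has one. This simplifies both the counting and the geometry.

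| | Proof in [6] | This proof |
|---|---|---|
| Small facet | in $P$ or in its dual | in every $P$ |
| Found by | the Kővári–Sós–Turán theorem | one count of diagonals |
| Duality | applied to each summand separately | applied once, to the statement |
| Each summand needs | a simple vertex and a tetrahedral facet | a tetrahedral facet |
| Construction | six stackings (using 2-faces with at most five sides), a truncation and a gluing | four stackings and a gluing |

Counting pairs of vertices in facets is an old device; compare Bayer's quadratic inequalities for flag vectors [1].

Section 2 contains the proof. Section 3, which is not needed for Theorem 1, shows that the same polytope $Q$ in fact has error less than $24\sqrt m$.

## 2. The proof

Besides polar duality, which reverses the $f$-vector, we use two textbook facts. Both are also used in [6].

**Euler's bounds.** A 3-polytope with $k$ vertices has at most $3k-6$ edges, and between $k/2+2$ and $2k-4$ two-dimensional faces.

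**Gluing.** Suppose that two 4-polytopes have affinely equivalent facets. After projective transformations they meet exactly in this facet $F$, and their union is a convex polytope. Its proper faces are the proper faces of the two polytopes other than $F$. (See [4, Section 3.2] or [5, Example 8.41]. For completeness, the appendix gives a proof.)

To *stack* onto a facet $G$ is to glue on a pyramid with base $G$. This replaces $G$ by pyramids over its 2-faces, and it adds
$$\bigl(1,\ f_0(G),\ f_1(G),\ f_2(G)-1\bigr)$$
to the $f$-vector. This increment is at least $(1,4,6,3)$. If $G$ has at most $n$ vertices, then each of its entries is at most $3n-6$.

**Lemma 2.** *Every 4-polytope with $N$ vertices has a facet with fewer than $(2N)^{2/3}+4$ vertices.*

*Proof.* Let $n\ge4$ be the least number of vertices of a facet. There are more than $n/2$ facets, because any one facet has more than $n/2$ neighbours.

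Call a pair of vertices a *diagonal* if it is not an edge. A facet with $k\ge n$ vertices contains at least
$$\binom k2-(3k-6)=\frac{(k-3)(k-4)}2\ge\frac{(n-4)^2}2$$
diagonals. A diagonal lies in at most two facets, because three facets meet in at most an edge. Hence
$$\frac n2\cdot\frac{(n-4)^2}2\le2\binom N2<N^2,$$
and so $(n-4)^3<(2N)^2$. ∎

*Proof of Theorem 1.* The statement is unchanged if $P'$, $P''$ and $Q$ are all replaced by their duals, so we may assume $s_0\le s_3$. Every 4-polytope has $f_1\ge f_0$ and $f_2\ge f_3$, so $m=s_0=f_0(P')+f_0(P'')$.

Let $F$ be a facet of $P'$ with the fewest vertices, say $n'$. Stack onto $F$, and then stack onto any one of the new facets. That facet is a pyramid over a 2-face of $F$, so it has at most $n'$ vertices and it has a triangular face. The second stacking therefore creates a tetrahedral facet.

Do the same to $P''$, whose smallest facet has $n''$ vertices. Let $Q$ be obtained by gluing the two results along tetrahedral facets.

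The four stackings together add at least $(4,16,24,12)$ to $s$, and they add at most $2(3n'-6)+2(3n''-6)$ to each entry. The final gluing subtracts $(4,6,4,2)$. Thus
$$0\le f_i(Q)-s_i<6(n'+n'')-24.\tag{1}$$
By Lemma 2 and the concavity of $x^{2/3}$,
$$n'+n''<\bigl(2f_0(P')\bigr)^{2/3}+\bigl(2f_0(P'')\bigr)^{2/3}+8\le2m^{2/3}+8.$$
Substituting this into (1) proves the theorem. ∎

**Remarks.**

1. The stackings add four vertices and the gluing removes four. So the smallest entry of $s$ is realized exactly: $f_0(Q)=s_0$, or $f_3(Q)=s_3$ if we dualized.

2. In [6] the polytope $Q$ is a connected sum in Eckhoff's sense. This operation joins a simple vertex of one polytope to a tetrahedral facet of the other, and it subtracts $(1,0,0,1)$ from the sum of the $f$-vectors. To obtain $Q$ in that form, stack once more onto a tetrahedral facet of the modified $P'$. This adds $(1,4,6,3)$ and gives it both a simple vertex and a tetrahedral facet. The connected sum is then defined for the two modified polytopes, and also for their duals. The error is nonnegative and less than $12m^{2/3}+30$, which is still within Ziegler's bound.

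## 3. A square-root bound for the same polytope

A slightly longer count gives an essentially sharp form of Lemma 2.

**Lemma 3.** *Every 4-polytope with $N$ vertices has a facet with at most $\sqrt{8N}$ vertices.*

*Proof.* Write $|G|$ for the number of vertices of a face $G$, and let $n$ be the minimum of $|F|$ over all facets $F$. As in Lemma 2, we can choose $k=\lceil n/2\rceil$ distinct facets $F_1,\dots,F_k$.

Fix $i$. By Euler's formula, $\sum_R(|R|-2)=2|F_i|-4$, where $R$ runs over the 2-faces of $F_i$. For $j\ne i$, the face $F_i\cap F_j$ either has at most two vertices or is one of these 2-faces, and no 2-face occurs twice. Since $2(k-1)<n\le|F_i|$, we get
$$\sum_{j=1}^k|F_i\cap F_j|\le|F_i|+2(k-1)+(2|F_i|-4)\le4|F_i|.$$

Let $d(v)$ be the number of chosen facets containing the vertex $v$, and put $I=\sum_v d(v)=\sum_i|F_i|$. Summing the last display over $i$ gives $\sum_v d(v)^2\le4I$. By Cauchy–Schwarz, $I^2\le4NI$. Hence $n^2/2\le kn\le I\le4N$. ∎

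The lemma is best possible up to an additive constant. The dual of a cyclic 4-polytope with $r$ vertices has $N=r(r-3)/2$ vertices. Each of its facets is a simple 3-polytope with $r-1$ two-dimensional faces, and so has $2r-6>\sqrt{8N}-3$ vertices.

**Theorem 4.** *The polytope $Q$ constructed in Section 2 satisfies*
$$0\le f_i(Q)-s_i<24\sqrt m-24\qquad(0\le i\le3).$$

*Proof.* As before, assume $m=s_0$. By Lemma 3 and concavity,
$$n'+n''\le\sqrt{8f_0(P')}+\sqrt{8f_0(P'')}\le4\sqrt m.$$
Now apply (1). ∎

The exponent $1/2$ can be lowered with heavier tools. The incidence theorem of Edelsbrunner and Sharir [2] implies that a 4-polytope has $O\bigl((f_0f_3)^{2/3}+f_0+f_3\bigr)$ vertex–facet incidences. Used in place of [3] in Ziegler's argument, this gives an error $O(m^{1/3})$ with an unspecified constant. Theorems 1 and 4 have explicit constants and use no incidence theorem.

## Appendix: proof of the gluing fact

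Let $A$ and $B$ be the two polytopes, and use coordinates $(x,t)\in\mathbb R^3\times\mathbb R$. After affine maps, we may assume that $A\subset\{t\ge0\}$ and $B\subset\{t\le0\}$, and that their common facet $F\subset\{t=0\}$ has the origin in its relative interior. For $M>0$ put
$$\varphi(x,t)=\frac{(x,t)}{1+M|t|}.$$
This map is projective on each of the two half-spaces, and it fixes $F$ pointwise. Let $C=\operatorname{conv}(\varphi(A)\cup\varphi(B))$.

A facet $G\ne F$ of $A$ misses the origin, so it is defined by an inequality $\ell\le1$ with $\ell$ linear. The linear form $\ell+Mt$ takes the value
$$\frac{\ell(x,t)+Mt}{1+M|t|}$$
at the point $\varphi(x,t)$. So $\ell+Mt\le1$ defines the facet $\varphi(G)$ of $\varphi(A)$. If $(x,t)$ is a vertex of $B$ outside $F$, then $t<0$, and the displayed value tends to $-1$ as $M\to\infty$.

Hence, for large $M$, all these inequalities are valid on $C$, and every $\varphi(G)$ is a facet of $C$. It follows that $C\cap\{t\ge0\}=\varphi(A)$. The same argument applies to $B$, so $C=\varphi(A)\cup\varphi(B)$.

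The relative interior of $F$ lies in the interior of $C$, and every proper face of $F$ lies in another facet of $A$. So the facets just found cover the boundary of $C$. The proper faces of $C$ are therefore exactly the proper faces of $\varphi(A)$ and $\varphi(B)$ other than $F$. ∎

## References

[1] M. M. Bayer, *The extended f-vectors of 4-polytopes*, J. Combin. Theory Ser. A **44** (1987), 141–151.

[2] H. Edelsbrunner and M. Sharir, *A hyperplane incidence problem with applications to counting distances*, in: Applied Geometry and Discrete Mathematics: The Victor Klee Festschrift, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. **4**, Amer. Math. Soc., 1991, 253–263.

[3] T. Kővári, V. T. Sós and P. Turán, *On a problem of K. Zarankiewicz*, Colloq. Math. **3** (1954), 50–57.

[4] J. Richter-Gebert, *Realization Spaces of Polytopes*, Lecture Notes in Math. **1643**, Springer, 1996.

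[5] G. M. Ziegler, *Lectures on Polytopes*, Graduate Texts in Math. **152**, Springer, 1995.

[6] G. M. Ziegler, *Additive structures on f-vector sets of polytopes*, arXiv:1709.02021 (2017).
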